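\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\hat}{\widehat}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title{A short proof of the sieve for quadrics}
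\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G05; 11N36, 11P55}

\begin{abstract}
A short and elementary proof is given of Browning and Loughran's upper bound sieve for rational points on smooth quadrics of dimension at least $3$, with a smaller error term. Neither the smooth $\delta$-function method nor any asymptotic formula is required.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An upper bound sieve limits the size of a set that avoids prescribed residue classes at many primes. For rational points in projective space the classical large sieve does this very efficiently. On a hypersurface the points no longer come from a lattice, and one must first learn something about their distribution in residue classes. The purpose of this note is to show that for quadrics very little information of this kind is needed.

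\subsection{Sieving on quadrics}

Let $X\subset\PP^n_\QQ$ be a smooth quadric hypersurface, with $n\geq 4$. Points of $X$ over $\ZZ/p^m\ZZ$ are understood to be points of its closure in $\PP^n_\ZZ$. The height $H(x)$ of $x\in X(\QQ)$ is the supremum norm of a primitive integer vector representing $x$. Given $m\in\NN$ and a non-empty set $\Omega_{p^m}\subseteq X(\ZZ/p^m\ZZ)$ for every prime $p$, we wish to bound
$$
N(X,H,\Omega,B)=\#\{x\in X(\QQ): H(x)\leq B,\ x\bmod p^m\in\Omega_{p^m}\text{ for all }p\}.
$$
The strength of the local conditions is measured by
$$
\omega_p=1-\frac{\#\Omega_{p^m}}{\#X(\ZZ/p^m\ZZ)},\qquad
h(k)=\prod_{p\mid k}\frac{\omega_p}{1-\omega_p},\qquad
G(\xi)=\sum_{k<\xi}\mu^2(k)h(k).
$$
The main sieve theorem of Browning and Loughran \cite[Thm.~1.7]{BL} states that
\begin{equation}\label{eq:BL}
N(X,H,\Omega,B)\ll_{\ve,X}\frac{B^{n-1}}{G(\xi)}+\xi^{m(n+1)+2+\ve}B^{(n+1)/2+\ve}
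\end{equation}
for $\xi\geq1$ and $\ve>0$. We shall prove it in the following sharper form, which has the shape of the large sieve.

\begin{theorem}\label{thm:sieve}
Let $X\subset\PP^n_\QQ$ be a smooth quadric of dimension at least $3$, let $m\in\NN$, and let $\Omega_{p^m}\subseteq X(\ZZ/p^m\ZZ)$ be non-empty for every prime $p$. Then
$$
N(X,H,\Omega,B)\ll_X\frac{B^{n-1}+\xi^{mn+1}B^{(n+1)/2}}{G(\xi)}
$$
for all $B\geq1$ and $\xi>1$.
\end{theorem}

This contains \eqref{eq:BL}, since $G(\xi)\geq1$ for $\xi>1$. (If $\xi=1$ or $B<1$ there is nothing to prove.) The implied constant is independent of $m$ and $\Omega$, and the primes of bad reduction are not excluded.

The applications in \cite[Thms.~1.8, 1.10 and 1.11]{BL} follow as before, and the first of them improves. For a thin set of type $I$ or $II$, the local conditions in \cite[\S5.2]{BL} have $m=1$ and $G(\xi)\gg\xi^{1-\ve}$. On taking $\xi=B^{(n-3)/(2n+2)}$, we find that a thin subset of $X(\QQ)$ has $O(B^{n-1-\delta})$ points of height at most $B$ for any $\delta<\frac{n-3}{2n+2}$. The range in \cite{BL} is $\delta<\frac{n-3}{2n+8}$.

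\subsection{The method and earlier work}

Browning and Loughran deduce \eqref{eq:BL} from the Selberg sieve and an asymptotic formula for zeros of a quadratic form in congruence classes \cite[Thm.~4.1]{BL}. Nearly all the work lies in that formula. It is proved with Heath-Brown's $\delta$-function method \cite{HB}, and draws on his estimates for oscillatory integrals, a factorisation of exponential sums with two moduli, a mean square bound involving the dual form, and an evaluation of the singular series. Related counting results are due to Sardari \cite{Sar} and to Huang, Schindler and Shute \cite{HSS}. Huang \cite{Hua} has a Selberg sieve for more general varieties, which also takes an effective asymptotic formula as its input.

We avoid asymptotic formulae by writing the sieve weight in terms of functions that have mean zero on the quadric modulo $p^m$. In the circle method such a function has no main term near any rational number, provided that $p$ is a prime of good reduction. This disposes of the cross terms in the sieve, and for the diagonal terms an upper bound of the right order is enough. We may therefore put absolute values inside the integral over the circle. All that remains is one pointwise bound for a theta series, which follows from Dirichlet's approximation theorem, Poisson summation and Cauchy's inequality. The proof uses no result from \cite{BL} or \cite{HB}. It does not recover the asymptotic formula \cite[Thm.~4.1]{BL}.

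The ingredients have a long history. Our weight is Selberg's, in the form used by Kowalski \cite{Kow} to derive the large sieve by amplification. The treatment of theta series near rational points goes back to Hardy \cite{Har}, and Gaussian weights are combined with Poisson summation in a similar way by Magyar, Stein and Wainger \cite{MSW} and by Niedermowwe \cite{Nie}. Our estimate for the cross terms is an elementary counterpart of Hecke's bound for cusp forms. Finally, the idea of controlling the Fourier coefficients of the congruence conditions by Cauchy's inequality and orthogonality is taken from \cite[\S4.4]{BL}.

\subsection*{Layout of the paper}
Two lemmas on complete exponential sums are proved in \S\ref{s:local}. In \S\ref{s:zeros} we bound the sum of an arbitrary periodic function over the zeros of a quadratic form. Theorem \ref{thm:sieve} is deduced in \S\ref{s:sieve}.

\subsection*{Notation}
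Put $s=n+1\geq5$. Let $F$ be a quadratic form in $s$ variables, with coprime integer coefficients, that defines $X$. It then also defines the closure of $X$ in $\PP^n_\ZZ$. Write $F(\x)=\frac12\x^T\A\x$, with $\A$ a symmetric integer matrix, and let $\Delta=|\det\A|\geq 1$. Thus
$$
F(\x+\y)=F(\x)+\y.\A\x+F(\y),
$$
and multiplication by the adjugate matrix shows that
\begin{equation}\label{eq:adj}
\A\x\equiv\0\bmod q\quad\Longrightarrow\quad\Delta\x\equiv\0\bmod q.
\end{equation}
We write $e(t)=e^{2\pi it}$, and $|\cdot|$ for the Euclidean norm. Functions on $(\ZZ/M\ZZ)^s$ are identified with periodic functions on $\ZZ^s$, and $\mean{f}$ is the mean value of a periodic function $f$. From now on all implied constants depend only on $F$.

\section{Complete exponential sums}\label{s:local}

For a periodic function $f:\ZZ^s\to\CC$ we set
$$
\fS(f)=\sum_{r\in\QQ/\ZZ}\left|\mean{f\,e(rF)}\right|.
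$$
This is the singular series attached to $f$, with each term replaced by its modulus. We begin with the standard bound for Gauss sums.

\begin{lemma}\label{lem:Gauss}
Let $q\in\NN$, let $(a,q)=1$ and let $\cc\in\ZZ^s$. Then
$$
\gamma_{a/q}(\cc):=q^{-s}\sum_{\x\bmod q}e\left(\frac{aF(\x)-\cc.\x}{q}\right)\ll q^{-s/2}.
$$
In particular $\fS(1)\ll1$.
\end{lemma}

\begin{proof}
Expand $|\gamma_{a/q}(\cc)|^2$, write the two variables as $\x+\y$ and $\y$, and sum over $\y$. In view of \eqref{eq:adj}, this gives
$$
|\gamma_{a/q}(\cc)|^2\leq q^{-s}\,\#\{\x\bmod q:\A\x\equiv\0\bmod q\}\leq q^{-s}\Delta^s.
$$
Hence $\fS(1)\ll\sum_q q^{1-s/2}$, which converges since $s\geq5$.
\end{proof}

For square-free $d$ let
$$
C_d=\{\x\in(\ZZ/d^m\ZZ)^s:(\x,d)=1,\ F(\x)\equiv0\bmod d^m\},
$$
so that $C_d=\prod_{p\mid d}C_p$. Dropping the coprimality condition and detecting the congruence by additive characters, we obtain
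\begin{equation}\label{eq:Cd}
\#C_d\leq d^{mn}\sum_{a\bmod d^m}\mean{e(aF/d^m)}\leq d^{mn}\fS(1)\ll d^{mn}.
\end{equation}
The next result plays the part of Hensel's lemma.

\begin{lemma}\label{lem:local}
Let $d$ be square-free and let $f=\prod_{p\mid d}f_p$, where each function $f_p:(\ZZ/p^m\ZZ)^s\to\CC$ is supported on $C_p$. Then
$$
\fS(f)\ll d^{-mn}\sum_{\x\in C_d}|f(\x)|.
$$
Moreover, $\fS(f)=0$ if $\mean{f_p}=0$ for some $p\mid d$ with $p\nmid\Delta$.
\end{lemma}

\begin{proof}
Each $r\in\QQ/\ZZ$ is uniquely of the form $r'+\sum_{p\mid d}r_p$, where $r_p\in\ZZ[1/p]/\ZZ$ and the denominator of $r'$ is coprime to $d$. By the Chinese remainder theorem $\mean{f\,e(rF)}=\mean{e(r'F)}\prod_{p\mid d}\mean{f_p\,e(r_pF)}$. Therefore
\begin{equation}\label{eq:product}
\fS(f)\leq\fS(1)\prod_{p\mid d}\fS_p,\qquad\text{where }\
\fS_p=\sum_{r\in\ZZ[1/p]/\ZZ}\left|\mean{f_p\,e(rF)}\right|.
\end{equation}

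Fix $p\mid d$ and let $p^\nu\|\Delta$. We claim that $r=a/p^j$ contributes nothing to $\fS_p$ if $p\nmid a$ and $j>m+2\nu$. Put $t=j-\nu-1$, so that $t\geq m$ and $2t\geq j$. For any $\y\in\ZZ^s$, the substitution $\x\mapsto\x+p^t\y$ gives
$$
\sum_{\x\bmod p^j}f_p(\x)e(rF(\x))=\sum_{\x\bmod p^j}f_p(\x)e(rF(\x))\,e\left(\frac{a\,\y.\A\x}{p^{\nu+1}}\right).
$$
On the support of $f_p$ we have $p\nmid\x$, whence $p^{\nu+1}\nmid\A\x$ by \eqref{eq:adj}. The claim follows on averaging over $\y$ modulo $p^{\nu+1}$.

This leaves $p^{m+2\nu}$ values of $r$, and so $\fS_p\leq p^{m+2\nu}\mean{|f_p|}$. By \eqref{eq:product} we have $\fS(f)\leq\fS(1)\Delta^2d^m\mean{|f|}$, which is the first assertion. If $\nu=0$, then $e(rF)=1$ on $C_p$ for each remaining $r$. Thus $\fS_p=p^m|\mean{f_p}|$, which gives the second.
\end{proof}

\section{Zeros of quadratic forms with periodic weights}\label{s:zeros}

Let $B\geq1$ and put $W(\x)=\exp(-\pi|\x|^2/B^2)$. For $f:(\ZZ/M\ZZ)^s\to\CC$ we define
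$$
R(f)=\sum_{\substack{\x\in\ZZ^s\\F(\x)=0}}f(\x)W(\x),\qquad
\|f\|_M=\Bigl(\sum_{\x\bmod M}|f(\x)|^2\Bigr)^{1/2}.
$$
This section is devoted to the following estimate.

\begin{theorem}\label{thm:zeros}
For any $M\in\NN$ and any $f:(\ZZ/M\ZZ)^s\to\CC$, we have
$$
R(f)\ll\fS(f)B^{s-2}+\|f\|_MB^{s/2}.
$$
\end{theorem}

\subsection{Poisson summation}

We have $R(f)=\int_0^1S(\alpha)\dd\alpha$, where
$$
S(\alpha)=\sum_{\x\in\ZZ^s}f(\x)W(\x)e(\alpha F(\x)).
$$
Fix $\alpha$. By Dirichlet's theorem $\alpha=a/q+\beta$, with $(a,q)=1$, $1\leq q\leq B$ and $|\beta|\leq1/(qB)$. Put
$$
Z=B^{-2}+|\beta|,\qquad T=qBZ,
$$
and note that $T\leq2$. We insert into $S(\alpha)$ the finite Fourier expansions
\begin{equation}\label{eq:Fourier}
f(\x)=\sum_{\bb}\hat f(\bb)e\left(\frac{\bb.\x}{M}\right),\qquad
e\left(\frac{aF(\x)}{q}\right)=\sum_{\cc\bmod q}\gamma_{a/q}(\cc)e\left(\frac{\cc.\x}{q}\right),
\end{equation}
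where $\bb$ always runs over $\{0,\dots,M-1\}^s$. Poisson summation in $\x$ then yields
\begin{equation}\label{eq:Poisson}
S(\alpha)=\sum_{\bb}\sum_{\cc\in\ZZ^s}\hat f(\bb)\gamma_{a/q}(\cc)I(\uu),\qquad
\uu=\uu(\bb,\cc)=\frac{\bb}{M}+\frac{\cc}{q},
\end{equation}
with $I(\uu)=\int_{\RR^s}W(\x)e(\beta F(\x)+\uu.\x)\dd\x$.

This integral is a Gaussian. Take orthonormal coordinates in which $\A$ is diagonal, with entries $\lambda_1,\dots,\lambda_s\neq0$, and put $z_j=B^{-2}-i\beta\lambda_j$. In these coordinates $I(\uu)=\prod_jz_j^{-1/2}\exp(-\pi u_j^2/z_j)$. Now $|z_j|\asymp Z$ and $\operatorname{Re}(1/z_j)=(B|z_j|)^{-2}\asymp q^2/T^2$. Hence there exists $\kappa>0$, depending only on $F$, such that
\begin{equation}\label{eq:I}
I(\uu)\ll Z^{-s/2}\rho(\uu),\qquad\text{where }\ \rho(\uu)=\exp\left(-\kappa|q\uu|^2/T^2\right).
\end{equation}

\subsection{Contribution from the zero frequency}

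On multiplying the expansions \eqref{eq:Fourier} and taking mean values, we see that
$$
\sum_{\substack{\bb,\cc\\\uu=\0}}\hat f(\bb)\gamma_{a/q}(\cc)=\mean{f\,e(aF/q)}.
$$
By \eqref{eq:I}, the terms with $\uu=\0$ in \eqref{eq:Poisson} therefore contribute
\begin{equation}\label{eq:zero}
\ll\left|\mean{f\,e(aF/q)}\right|Z^{-s/2}.
\end{equation}

\subsection{Contribution from the non-zero frequencies}

Let $E$ be the sum of the remaining terms. Lemma \ref{lem:Gauss}, \eqref{eq:I} and Cauchy's inequality give
$$
E\ll(qZ)^{-s/2}\sum_{\substack{\bb,\cc\\\uu\neq\0}}|\hat f(\bb)|\rho(\uu)\leq(qZ)^{-s/2}(\Sigma_1\Sigma_2)^{1/2},
$$
where
$$
\Sigma_1=\sum_{\bb}|\hat f(\bb)|^2\sum_{\cc\in\ZZ^s}\rho(\uu),\qquad
\Sigma_2=\sum_{\substack{\bb,\cc\\\uu\neq\0}}\rho(\uu).
$$
For fixed $\bb$, the vector $q\uu$ runs over a translate of $\ZZ^s$. As $T\leq2$, the inner sum in $\Sigma_1$ is $O(1)$, and so $\Sigma_1\ll M^{-s}\|f\|_M^2$ by Parseval's identity.

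Turning to $\Sigma_2$, let $g=(q,M)$. Then $q\uu=g\vv/M$, where $\vv=(q\bb+M\cc)/g\in\ZZ^s$. Each $\vv$ arises from $g^s$ pairs $(\bb,\cc)$, one for each solution of $q\bb\equiv g\vv\bmod M$. If $\vv\neq\0$, then $|\y|\leq s|\vv|$ for all $\y$ in the unit cube centred at $\vv$. Thus
$$
\Sigma_2=g^s\sum_{\vv\neq\0}\exp\left(-\frac{\kappa g^2|\vv|^2}{(MT)^2}\right)
\leq g^s\int_{\RR^s}\exp\left(-\frac{\kappa g^2|\y|^2}{(sMT)^2}\right)\mathrm{d}\y\ll(MT)^s.
$$
Since $T=qBZ$, we conclude that $E\ll\|f\|_MB^{s/2}$.

Together with \eqref{eq:zero}, this shows that
$$
S(\alpha)\ll\sum_{r\in\QQ/\ZZ}\frac{\left|\mean{f\,e(rF)}\right|}{\left(B^{-2}+\operatorname{dist}(\alpha-r,\ZZ)\right)^{s/2}}+\|f\|_MB^{s/2}
$$
for every $\alpha$, the term $r=a/q$ alone being enough to cover \eqref{eq:zero}. We integrate over $0\leq\alpha\leq1$ and note that $\int_\RR(B^{-2}+|\beta|)^{-s/2}\dd\beta\ll B^{s-2}$. Theorem \ref{thm:zeros} follows. \qed

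\section{The large sieve on quadrics}\label{s:sieve}

Throughout this section $k$ and $l$ run over the square-free positive integers less than $\xi$.

\subsection{The sieve weight}

Define $\psi_p:(\ZZ/p^m\ZZ)^s\to\RR$ by
$$
\psi_p(\x)=\begin{cases}
h(p)&\text{if $\x\in C_p$ represents a point of $\Omega_{p^m}$,}\\
-1&\text{for all other $\x\in C_p$,}\\
0&\text{if $\x\notin C_p$,}
\end{cases}
$$
and put $\psi_k=\prod_{p\mid k}\psi_p$, with $\psi_1=1$. Every point of $X(\ZZ/p^m\ZZ)$ has exactly $\varphi(p^m)$ representatives in $C_p$, so the first two cases occur in the proportions $1-\omega_p$ and $\omega_p$. Since
$$
(1-\omega_p)h(p)-\omega_p=0\quad\text{and}\quad(1-\omega_p)h(p)^2+\omega_p=h(p),
$$
we have
\begin{equation}\label{eq:moments}
\mean{\psi_p}=0\quad\text{and}\quad\sum_{\x\in C_d}\psi_k(\x)^2=h(k)\,\#C_d,
\end{equation}
for any prime $p$ and any square-free multiple $d$ of $k$.

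\subsection{Proof of Theorem \ref{thm:sieve}}

Let $\x$ be a primitive integer vector representing a point counted by $N(X,H,\Omega,B)$. Then $W(\x)\geq e^{-\pi s}$ and $\sum_k\psi_k(\x)=\sum_kh(k)=G(\xi)$. By positivity and Theorem \ref{thm:zeros},
\begin{equation}\label{eq:square}
\begin{split}
G(\xi)^2N(X,H,\Omega,B)&\ll R\Bigl(\Bigl(\sum_k\psi_k\Bigr)^2\Bigr)=\sum_{k,l}R(\psi_k\psi_l)\\
&\ll B^{n-1}\sum_{k,l}\fS(\psi_k\psi_l)+B^{(n+1)/2}\sum_{k,l}\|\psi_k\psi_l\|_{d^m},
\end{split}
\end{equation}
where $d=[k,l]$ is the least common multiple.

Lemma \ref{lem:local} applies to $f=\psi_k\psi_l$, with $f_p=\psi_p^2$ if $p\mid(k,l)$ and $f_p=\psi_p$ for the other primes dividing $d$. In conjunction with \eqref{eq:moments} and \eqref{eq:Cd}, it gives
$$
\fS(\psi_k\psi_l)\ll d^{-mn}\sum_{\x\in C_d}\left(\psi_k(\x)^2+\psi_l(\x)^2\right)\ll h(k)+h(l).
$$
It also shows that $\fS(\psi_k\psi_l)=0$ unless every prime dividing exactly one of $k$ and $l$ divides $\Delta$. When either variable is fixed, this leaves $O(1)$ choices for the other. Hence
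$$
\sum_{k,l}\fS(\psi_k\psi_l)\ll G(\xi).
$$

Next, a residue class modulo $d^m$ is determined by its reductions modulo $k^m$ and $l^m$. Using \eqref{eq:moments} and \eqref{eq:Cd} again, we deduce that
$$
\|\psi_k\psi_l\|_{d^m}^2\leq\|\psi_k\|_{k^m}^2\|\psi_l\|_{l^m}^2=h(k)h(l)\,\#C_k\,\#C_l\ll\xi^{2mn}h(k)h(l).
$$
Therefore
$$
\sum_{k,l}\|\psi_k\psi_l\|_{d^m}\ll\xi^{mn}\sum_{k,l}\bigl(h(k)+h(l)\bigr)\ll\xi^{mn+1}G(\xi).
$$
Substituting these two bounds into \eqref{eq:square} and dividing by $G(\xi)^2$ completes the proof. \qed

\end{document}
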